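\documentclass{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{utheorem}{Theorem}

\newcommand{\ed}{\operatorname{ed}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\bun}{\mathrm{Bun}}
\newcommand{\sln}{\mathrm{SL}_n}
\newcommand{\isoarrow}{\xrightarrow{\ \sim\ }}
\newcommand{\A}{{\mathscr A}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\Q}{{\mathscr Q}}

\begin{document}

\title[Essential dimension via line subbundles]{Bounding the essential
dimension of the moduli stack of $\sln$-bundles by means of line subbundles}
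\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the upper bound of Dhillon and Lemire for the
essential dimension of the moduli stack of $\sln$-bundles over a curve. It is
one induction on the rank, in which a line subbundle of maximal degree is
removed. No stability theory is needed. The argument is valid in every
characteristic and yields the bound $g(n-1)(n+2)$ in genus $g\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be a field and let $X/\Bbbk$ be a curve of genus $g\ge2$ which is
smooth, projective and geometrically connected, and has a rational point. For a
line bundle $\xi$ on $X$, let $\bun^\xi_{\sln}$ be the stack of rank $n$ vector
bundles $\E$ equipped with an isomorphism $\det\E\cong\xi$. The main theorem of
Dhillon and Lemire \cite[Theorem 11.1]{dl} bounds the essential dimension of
this stack, in characteristic zero, by a function that is quartic in $n$. The
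aim of this paper is an elementary proof of that theorem.

The proof in \cite{dl} has three stages. Stable bundles are treated through the
Brauer group of their moduli space and the genericity theorem of Brosnan,
Reichstein and Vistoli \cite{brv}. Semistable bundles are reached through
Jordan--H\"older filtrations and Galois descent, and arbitrary bundles through
Harder--Narasimhan filtrations. Biswas, Dhillon and Lemire \cite{bdl} keep
these stages, but use socle filtrations and parabolic structures in the second.
When $X$ has three rational points, they obtain the bound $gn^2$ for the stack
of bundles of rank $n$ and degree $d$. Biswas, Dhillon and Hoffmann \cite{bdh}
improve this to
\[
 (g-1)n^2+1+\sum_{\ell\text{ prime}}\bigl(\ell^{v_\ell(\gcd(n,d))}-1\bigr),
\]
which is conjecturally sharp. They relate residual gerbes to projective modules
over finite-dimensional algebras, and count moduli of sheaves with a nilpotent
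endomorphism. Dhillon and Valluri \cite{dv} extend that result to orbifold
curves, carrying out the count by deformation theory. We claim no numerical
improvement on \cite{bdh}; what is gained here is simplicity.

We treat all bundles in the same way. Given $\E$ on $X_K$, choose a line
subbundle $\cL$ whose degree is maximal \emph{among those defined over $K$}.
The field $K$ is never enlarged, so there is no Galois action to descend.
Maximality and Serre duality bound $\dim\Ext^1(\E/\cL,\cL)$ by a linear
function of the rank, however unstable $\E$ may be. Hence the rank can be
lowered by one at a cost of at most $2gn$ parameters. Removing line subbundles
of maximal degree is a classical device, found in Atiyah's maximal splittings
\cite[Part I]{atiyah}. The idea of descending the two ends of an extension and
then its class is taken from \cite[\S\S10--11]{dl}, where it is applied to the
filtrations mentioned above. Our contribution is to observe that these two
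ideas together suffice.

The paper is arranged as follows. Section 2 recalls essential dimension and two
standard facts about fields of definition. Section 3 proves the estimate for
$\Ext^1$, and Section 4 carries out the induction. The outside results used are
Riemann--Roch, Serre duality, flat base change and the existence of the
Jacobian.

The bound of \cite{dl} is expressed by the rational-valued function
\[
 h_g(n)=\sum_{m=2}^n\Lambda(m),\qquad
 \Lambda(m)=(m^3-m^2)+\frac{m^2}{4}(g-1)+\frac m2+\frac{m^2g^2}{4}+\frac14 .
\]
Here $h_g(1)=0$, as in \cite[\S10]{dl}. The introduction of \cite{dl} starts
from $h_g(1)=1$, which gives a weaker statement. The assertion of
\cite[Theorem 11.1]{dl} is that
$\ed(\bun^\xi_{\sln})\le\lfloor h_g(n)\rfloor+1$. With either convention it is
contained in the following result (Theorem \ref{t:main}).

\begin{utheorem}
In any characteristic, and for all $n\ge1$ and all $\xi$,
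\[
 \ed(\bun^\xi_{\sln})\le g(n-1)(n+2)\le\lfloor h_g(n)\rfloor .
\]
\end{utheorem}

\section*{Notation and Conventions}

\begin{itemize}
\item $\Bbbk$ is a field of arbitrary characteristic.
\item $X$ is a curve as in the introduction and $p\in X(\Bbbk)$ is a fixed
point. The hypotheses on $X$ are preserved by any extension of $\Bbbk$.
\item A field written as a subscript, as in $X_K$ or $\E_K$, denotes base
change to that field. We also write $p$ for the induced point of $X_K$.
\item On $X_K$, degrees and the dimensions $h^i=\dim\HH^i$ are taken over $K$,
and $\omega$ is the canonical bundle.
\end{itemize}

\section{Essential Dimension}

Let $K/\Bbbk$ be a field extension. An object of $\bun^\xi_{\sln}(K)$ is a pair
$(\E,\phi)$, with $\E$ a vector bundle of rank $n$ on $X_K$ and
$\phi:\det\E\isoarrow\xi_K$. An isomorphism $(\E,\phi)\to(\E',\phi')$ is an
isomorphism $\alpha:\E\to\E'$ such that $\phi'\circ\det\alpha=\phi$.

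A pair, or a bundle, \emph{descends} to an intermediate field
$\Bbbk\subseteq K'\subseteq K$ if it is isomorphic to the base change of one on
$X_{K'}$. The \emph{essential dimension} of a pair is the least value of
$\trdeg_\Bbbk K'$ for such a field $K'$. The supremum of these numbers over all
$K$ and all pairs is $\ed(\bun^\xi_{\sln})$.

\begin{lemma}\label{l:line}
Every line bundle $\cL$ on $X_K$ descends to an intermediate field $K'$ with
$\trdeg_\Bbbk K'\le g$.
\end{lemma}

\begin{proof}
After twisting by a multiple of $p$ we may assume that $\deg\cL=0$. The
Jacobian $J$ of $X$ is a $\Bbbk$-variety of dimension $g$. Since $X$ has a
rational point, $J(K)$ is the group of isomorphism classes of degree zero line
bundles on $X_K$, functorially in $K$; see
\cite[Theorem 1.1 and Proposition 2.1]{milne}. Take for $K'$ the residue field
of the image of the morphism $\spec K\to J$ given by $\cL$.
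\end{proof}

\begin{lemma}\label{l:ext}
Let $\Bbbk\subseteq K_0\subseteq K$ be fields, let $\A$ and $\B$ be vector
bundles on $X_{K_0}$, and let
\[
 0\to\A_K\to\E\to\B_K\to0
\]
be exact. There are a field $K_0\subseteq K'\subseteq K$ with
\[
 \trdeg_{K_0}K'\le\dim_K\Ext^1(\B_K,\A_K),
\]
an extension $\E'$ of $\B_{K'}$ by $\A_{K'}$, and an isomorphism
$\E'_K\cong\E$ that induces the identity on $\A_K$ and on $\B_K$.
\end{lemma}

\begin{proof}
Put $W=\HH^1(X_{K_0},\B^\vee\otimes\A)$. Flat base change
\cite[III, Proposition 9.3]{hartshorne} gives
$\Ext^1(\B_M,\A_M)=W\otimes_{K_0}M$, functorially in the field $M\supseteq K_0$.
Write the class of the given extension in a $K_0$-basis of $W$, and let $K'$ be
generated over $K_0$ by its $\dim W$ coordinates. The class then lies in
$W\otimes_{K_0}K'$, where it defines $\E'$.
\end{proof}

\section{Line subbundles of maximal degree}

\begin{proposition}\label{p:key}
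Every vector bundle $\E$ of rank $n\ge2$ on $X_K$ fits into an exact sequence
of vector bundles on $X_K$
\begin{equation}\label{e:seq}
 0\to\cL\to\E\to\Q\to0
\end{equation}
in which $\cL$ has rank one and
\[
 \dim_K\Ext^1(\Q,\cL)\le(2g-1)n-(g-1).
\]
\end{proposition}

\begin{proof}
The bundle $\E$ has invertible subsheaves, because $\E(mp)$ has a nonzero
section for large $m$. Their degrees are bounded above, since Riemann--Roch
gives $\deg\cL+1-g\le h^0(\cL)\le h^0(\E)$ for each such subsheaf $\cL$. Choose
$\cL$ of maximal degree. It equals its saturation in $\E$, so $\Q=\E/\cL$ is a
vector bundle. A nonzero map $\cL(p)\to\E$ would be injective, so maximality
also gives $\Hom(\cL(p),\E)=0$.

As $h^0(\omega)=g>0$, there is an effective canonical divisor $C$ on $X_K$. Put
\[
 D=C+p,\qquad \F=\E\otimes\cL^{-1}\otimes\omega .
\]
Then $\HH^0(\F(-D))\cong\Hom(\cL(p),\E)=0$. So $\HH^0(\F)$ injects into
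$\HH^0(\F|_D)$, and
\[
 h^0(\F)\le n\deg D=(2g-1)n .
\]
Tensoring \eqref{e:seq} with $\cL^{-1}\otimes\omega$ gives
\[
 0\to\omega\to\F\to\Q\otimes\cL^{-1}\otimes\omega\to0 .
\]
By Serre duality and the long exact cohomology sequence,
\[
 \dim_K\Ext^1(\Q,\cL)=h^0(\Q\otimes\cL^{-1}\otimes\omega)
 \le h^0(\F)-h^0(\omega)+h^1(\omega).
\]
Since $h^0(\omega)=g$ and $h^1(\omega)=1$, this is the required bound.
\end{proof}

\section{The full moduli stack}

\begin{theorem}\label{t:main}
For every $n\ge1$ and every line bundle $\xi$ on $X$,
\[
 \ed(\bun^\xi_{\sln})\le g(n-1)(n+2)\le\lfloor h_g(n)\rfloor .
\]
\end{theorem}

\begin{proof}
The first inequality is proved by induction on $n$, for all $\Bbbk$, $X$ and
$\xi$ at once. Let $(\E,\phi)$ be an object of $\bun^\xi_{\sln}(K)$. If $n=1$,
then $\phi$ is an isomorphism from $(\E,\phi)$ to $(\xi_K,\id)$, so the pair
descends to $\Bbbk$.

Let $n\ge2$, and take the sequence \eqref{e:seq} of Proposition \ref{p:key}.
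We descend $\cL$, $\Q$ and the extension class in turn, along a tower of fields
\[
 \Bbbk\subseteq K_1\subseteq K_2\subseteq K_3\subseteq K .
\]

By Lemma \ref{l:line} we may identify $\cL$ with $(\cL_1)_K$, where $\cL_1$ is
a line bundle on $X_{K_1}$ and
\[
 \trdeg_\Bbbk K_1\le g .
\]

Put $\eta=\cL_1^{-1}\otimes\xi_{K_1}$. Under the canonical isomorphism
$\det\E\cong\cL\otimes\det\Q$ we have $\phi=\id_\cL\otimes\psi$ for a unique
isomorphism $\psi:\det\Q\isoarrow\eta_K$. Apply the induction hypothesis with
base field $K_1$ and determinant $\eta$. It allows us to identify $(\Q,\psi)$
with the base change of a pair $(\Q_2,\psi_2)$ on $X_{K_2}$, where
\[
 \trdeg_{K_1}K_2\le g(n-2)(n+1).
\]

By Lemma \ref{l:ext} and Proposition \ref{p:key}, the extension \eqref{e:seq}
is the base change of an extension $\E_3$ of $(\Q_2)_{K_3}$ by $(\cL_1)_{K_3}$,
where
\[
 \trdeg_{K_2}K_3\le(2g-1)n-(g-1)\le 2gn-g .
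\]

Equip $\E_3$ with $\phi_3=\id\otimes(\psi_2)_{K_3}:\det\E_3\isoarrow\xi_{K_3}$.
The isomorphism $(\E_3)_K\cong\E$ induces the identity on $\cL$ and on $\Q$, so
it carries $(\phi_3)_K$ to $\id_\cL\otimes\psi=\phi$. Thus the pair $(\E,\phi)$
descends to $K_3$, and
\[
 \trdeg_\Bbbk K_3\le g+g(n-2)(n+1)+(2gn-g)=g(n-1)(n+2).
\]
This completes the induction.

For the second inequality, note that $1+g^2/4\ge g$. Hence, for $m\ge2$,
\[
 \Lambda(m)\ge m^2(m-1)+\frac{m^2g^2}{4}\ge m^2\Bigl(1+\frac{g^2}{4}\Bigr)
 \ge gm^2\ge2gm .
\]
Summing over $2\le m\le n$ gives $h_g(n)\ge g(n-1)(n+2)$, and the right-hand
side is an integer.
\end{proof}

\begin{thebibliography}{9}

\bibitem{atiyah}
M.~F. Atiyah, \emph{Vector bundles over an elliptic curve},
Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{bdh}
I.~Biswas, A.~Dhillon and N.~Hoffmann, \emph{On the essential dimension of
coherent sheaves}, J. Reine Angew. Math. \textbf{735} (2018), 265--285;
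arXiv:1306.6432.

\bibitem{bdl}
I.~Biswas, A.~Dhillon and N.~Lemire, \emph{The essential dimension of stacks of
parabolic vector bundles over curves}, J. K-Theory \textbf{10} (2012),
455--488; arXiv:1205.5160.

\bibitem{brv}
P.~Brosnan, Z.~Reichstein and A.~Vistoli, \emph{Essential dimension of moduli
of curves and other algebraic stacks}, with an appendix by N.~Fakhruddin,
J. Eur. Math. Soc. \textbf{13} (2011), 1079--1112.

\bibitem{dl}
A.~Dhillon and N.~Lemire, \emph{Upper bounds for the essential dimension of the
moduli stack of $\sln$-bundles over a curve}, Transform. Groups \textbf{14}
(2009), 747--770; arXiv:0908.0309. Numbering refers to the arXiv version.

\bibitem{dv}
A.~Dhillon and D.~Valluri, \emph{On the essential $(p)$-dimension of parabolic
bundles on curves}, arXiv:2001.04924.

\bibitem{hartshorne}
R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52,
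Springer, 1977.

\bibitem{milne}
J.~S. Milne, \emph{Jacobian varieties}, in: Arithmetic Geometry (G.~Cornell and
J.~H. Silverman, eds.), Springer, 1986, 167--212.

\end{thebibliography}

\end{document}
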